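\documentclass[reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\eps}{\epsilon}
\newcommand{\na}{\nabla}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title[Boltzmann equation for the Coulomb potential]{Large amplitude solutions to the cutoff Boltzmann equation for the Coulomb potential: uniqueness, global existence, smoothing and blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spatially inhomogeneous Boltzmann equation with the angular cutoff Coulomb kernel $|v-u|^{-3}b(\theta)$, whose collision frequency is infinite. We prove local existence and uniqueness for all bounded data with polynomial velocity decay, assuming no regularity, lower bound or smallness. The solution is global, whatever its amplitude, if the relative entropy is small enough. Despite the cutoff, every solution gains fractional derivatives in position and velocity wherever it stays away from vacuum. Finally, in the whole space we construct bounded data with bounded velocities, and with arbitrarily small mass and energy, for which the $L^\infty$ norm of the solution equals $(1-c_bt)^{-1}$ with an explicit $c_b>0$. The large values in this finite time blow-up are produced at points tending to spatial infinity.
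\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $\Omega$ be $\R^3$ or $\T^3$. We study the problem
\begin{equation}\label{BE}
\partial_tF+v\cdot\na_xF=Q(F,F),\qquad F(0,x,v)=F_0(x,v),
\end{equation}
for a density $F\geq0$ of particles at $(x,v)\in\Omega\times\R^3$. Here
\[
Q(G,F)(v)=\int_{\R^3}\int_{\S^2}B\,[G(u')F(v')-G(u)F(v)]\,d\sigma du,
\]
\[
z=v-u,\qquad v'=\frac{v+u+|z|\sigma}2,\qquad u'=\frac{v+u-|z|\sigma}2,\qquad \cos\theta=\frac{z\cdot\sigma}{|z|}.
\]
Cutoff soft potentials are the kernels $|z|^\gamma b(\theta)$ with $-3<\gamma<0$ and bounded $b$. Our subject is the Coulomb exponent $\gamma=-3$:
\begin{equation}\label{ck}
B=|z|^{-3}b(\theta),\qquad 0\leq b\in L^\infty,\qquad b\not\equiv0,\qquad b(\theta)=0\ \text{ for }\theta>\pi/2.
\end{equation}
The last condition can always be arranged by symmetrizing $b$, which leaves $Q(F,F)$ unchanged. In particular, \eqref{ck} covers Rutherford's law $\sin^{-4}(\theta/2)$ cut off at any positive angle. This is the model from which Landau derived his equation, see \cite{AV,HZ}. We put
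\[
b_0=\int_{\S^2}b\,d\sigma,\qquad c_b=4\pi\int_{\S^2}b(\theta)\log\frac1{\cos(\theta/2)}\,d\sigma>0.
\]
The entropy relative to the Maxwellian $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ is
\[
\CE(F)=\int_\Omega\int_{\R^3}\Big(F\log\frac F\mu-F+\mu\Big)dvdx.
\]

For $\gamma>-3$, large data have global renormalized solutions by DiPerna-Lions \cite{DL}, while small perturbations of $\mu$ have unique global solutions by Ukai \cite{Ukai}, Guo \cite{Guo} and many others. Duan-Huang-Wang-Yang \cite{DHWY} allowed the amplitude to be large, provided that $\CE(F_0)$ and an $L^1_xL^\infty_v$ norm are small. Bounded domains were treated in \cite{DW,DKL}. Nishimura \cite{Nishimura} for hard potentials and Li \cite{Li} for all $-3<\gamma<0$ moved this theory to $L^p_vL^\infty_TL^\infty_x$, and Kim-Ko \cite{KK} obtained decay rates. All these works integrate the gain and loss terms separately along characteristics. The theorem of Li, which is our starting point, needs $p>3/(3+\gamma)$ in order to bound the collision frequency. At $\gamma=-3$ no exponent is left: $L^\infty$ is critical, and the gain and loss terms are infinite even for $F=\mu$.

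Much less is known for \eqref{ck}. He-Zhou \cite{HZ} proved global well-posedness for the Rutherford kernel with a small cutoff angle, for perturbations of $\mu$ which are small in a weighted $H^4$ space. For the spatially homogeneous Landau-Coulomb equation, Fournier \cite{Fournier} proved uniqueness of bounded solutions in the spirit of Yudovich \cite{Yudovich}. His coupling argument relies on homogeneity, and inhomogeneous results such as \cite{HW} assume a modulus of continuity. As for singularities, Jiang-Shao-Wei-Zhang-Zhou \cite{JSWZZ} recently built imploding solutions of the cutoff equation for $\sqrt3<\gamma\leq2$. There the mass density blows up while $F$ stays bounded. By \cite{GHS}, the same mechanism is not available for soft potentials.

We now state our results. Write $\jb v=(1+|v|^2)^{1/2}$ and $\|F\|_{(\be)}=\|\jb v^\be F\|_{L^\infty}$. The collision operator is understood through
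\begin{equation}\label{weak}
\int Q(G,H)\varphi\,dv=\iiint B\,G(u)H(v)[\varphi(v')-\varphi(v)]\,d\sigma dudv,\qquad\varphi\in C_c^\infty(\R^3).
\end{equation}
This integral converges absolutely if $\|G\|_{(2)}+\|H\|_{L^\infty}<\infty$, by $|v'-v|\leq|z|$ and \eqref{change} below. A \emph{solution} on $[0,T]$ is a function $F\geq0$, weak-$*$ continuous in $t$, with $\sup_t\|F(t)\|_{(\be)}<\infty$ for some $\be>4$, which satisfies \eqref{BE} in the sense of distributions. Assumption \eqref{ck} is in force throughout.

\begin{theorem}[Local existence and uniqueness]\label{local}
Let $\be>4$, $F_0\geq0$ and $\|F_0\|_{(\be)}<\infty$. Then \eqref{BE} has a unique solution on a maximal interval $[0,T^*)$, on which $\|F(t)\|_{(\be)}$ is locally bounded. One has $T^*\geq T_1:=1/(c_b\|F_0\|_{L^\infty})$ and
\begin{equation}\label{LE}
\|F(t)\|_{L^\infty}\leq\frac{\|F_0\|_{L^\infty}}{1-t/T_1},\qquad0\leq t<T_1.
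\end{equation}
If $T^*<\infty$, then $\|F(t)\|_{L^\infty}\geq1/(c_b(T^*-t))$ for all $t<T^*$.
\end{theorem}

\begin{theorem}[Global existence]\label{global}
Let $\be>8$, $M\geq1+\|\mu\|_{(\be)}$ and $\eta_0>0$. There is $\eps=\eps(b,\be,M,\eta_0)>0$ such that, if $F_0\geq0$, $\|F_0\|_{(\be)}\leq M$ and $\CE(F_0)\leq\eps$, then $T^*=\infty$ and
\[
\sup_{t\geq0}\|F(t)\|_{(\be)}\leq2M,\qquad\sup_{t\geq\eta_0}\|F(t)-\mu\|_{L^\infty}\leq\eta_0.
\]
\end{theorem}

\begin{theorem}[Smoothing]\label{smooth}
Let $F$ be a solution on $[0,T]$ with $F\geq a>0$ on an open set $U\subset(0,T)\times\Omega\times\R^3$. For each compact $U'\subset U$ there are $s,C>0$ such that
\[
\int_{U'}|F(t,x+h_x,v+h_v)-F(t,x,v)|\,dtdxdv\leq C|h|^s,\qquad h=(h_x,h_v)\in\R^6.
\]
If $F_0$ has a positive lower bound on every compact set, this holds for every compact $U'\subset(0,T)\times\Omega\times\R^3$.
\end{theorem}

\begin{theorem}[Blow-up]\label{blow}
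Let $\Omega=\R^3$. There is $F_0\in C^\infty$ with $0\leq F_0\leq1$, supported in a subset of $\{|v|\leq1\}$ of arbitrarily small measure, for which
\[
T^*=\frac1{c_b},\qquad\|F(t)\|_{L^\infty}=\frac1{1-c_bt}\quad\text{for }0\leq t<T^*.
\]
\end{theorem}

Theorem \ref{global} allows vacuum and asks for no $L^1_xL^\infty_v$ smallness. Theorem \ref{smooth} contrasts with the propagation of singularities known for cutoff kernels with finite collision frequency \cite{BoD,DLY}. Theorem \ref{blow} shows that the lifespan and both bounds in Theorem \ref{local} are optimal, and that the entropy hypothesis in Theorem \ref{global} cannot simply be deleted. Its limitations should be stated. The datum has unbounded spatial support and unbounded derivatives, $\CE(F_0)=\infty$, and the large values are produced at points tending to infinity. We do not decide whether blow-up can occur on the torus, for compactly supported data, or for $\gamma>-3$.

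Let us explain the proofs. Each dyadic range of relative speeds contributes a bounded operator, so that $Q(F,\cdot)$ behaves like a logarithm of $-\Delta_v$ with rough coefficients. It maps $H^{-s'}_v$ to $H^{-s}_v$ with norm $C/(s-s')$, as in the losing estimates of \cite{BC}. Free transport does not preserve $L^2_xH^{-s}_v$, and the coefficients have no regularity in $x$ to make up for this. The key to Theorem \ref{local} is that the Duhamel operator of free transport is nevertheless bounded on $L^2_{t,x}H^{-s}_v$ for small $s$. An iteration of Cauchy-Kovalevskaya type \cite{Nishida} then gives uniqueness. It also gives a comparison principle for bounded weak solutions, so that barriers can be used as in \cite{GPV,Silvestre,IMS}.

For Theorem \ref{global}, the double Duhamel formula of \cite{DHWY,Li} is unavailable, since a particle collides infinitely often. We replace it by a De Giorgi iteration based on velocity averaging, compare \cite{GIMV,AMSY}. An operator of logarithmic order gains no Lebesgue exponent (see \cite{KM} for the elliptic theory). We therefore iterate on the measure of the set of $(t,x)$ where velocity averages are bad, and use more and more dyadic scales as damping. Theorem \ref{smooth} rests on the same damping.

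Theorem \ref{blow} is a form of evaporative cooling \cite{Hess}. If the velocities fill a ball with constant density $a$, the density at the center grows at the rate $c_ba^2$. This shape can be restored repeatedly by removing all the gas outside a tiny ball in $x$. The removal is done by faster particles contained in $F_0$. Focusing beams were used to enhance the loss term in \cite{CH}. Here the beams have vanishing amplitude and draw their strength from the number of dyadic speeds that they occupy.

Section 2 collects estimates on the collision and transport operators. The four theorems are proved in Sections 3 to 6, in the order in which they are stated.

\section{Preliminaries}
We write $D=\partial_t+v\cdot\na_x$ and regard functions on $\T^3$ as periodic functions on $\R^3$. Fix a smooth nonincreasing $\chi$ with $\chi=1$ on $[0,1/2]$ and $\chi=0$ on $[1,\infty)$. For integers $j,J$ set
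\[
B_{\geq J}=B\chi(2^J|z|),\qquad B_{<J}=B-B_{\geq J},\qquad B_j=B_{\geq j}-B_{\geq j+1}.
\]
Then $B_j$ is supported in $2^{-j-2}\leq|z|\leq2^{-j}$, and $\iint B_j\,d\sigma du=\kappa:=4\pi b_0\log2$. The corresponding operators are $Q_{\geq J}$, $Q_{<J}$ and $Q_j$. The last two split into gain and loss, for instance $Q_j(G,H)=Q_j^+(G,H)-\nu_j[G]H$. We also define
\[
L_GH(v)=\iint B\,G(u')[H(v')-H(v)]\,d\sigma du,
\]
and $L_G^{<J}$, $L_G^j$ in the same way. Since $\gamma=-3$, both $Q$ and $L$ commute with all the substitutions $v\mapsto v_0+sv$, $s\neq0$.

Recall that $|v'-v|=|z|\sin(\theta/2)$ and $|u'-v|=|z|\cos(\theta/2)$. For fixed $v$ and $\Phi,G\geq0$, the change of variables of \cite{ADVW} reads
\begin{equation}\label{change}
\iint\Phi(|z|,\theta)G(u')\,d\sigma du=\iint\frac1{\cos^3(\theta/2)}\Phi\Big(\frac{|z|}{\cos(\theta/2)},\theta\Big)G(u)\,d\sigma du.
\end{equation}
The same holds with $v'$ and $\sin$ in place of $u'$ and $\cos$. In particular,
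\begin{equation}\label{bounded}
|Q_{<J}(G,H)|+|L_G^{<J}H|\leq C(1+J_+)\|G\|_{(2)}\|H\|_{L^\infty}.
\end{equation}
Since $\int_0^\pi\sin^{-3/2}(\theta/2)\sin\theta\,d\theta<\infty$, \eqref{change} and Minkowski's inequality in $\theta$ give
\begin{equation}\label{sphere}
\Big\|\int_{\S^2}|\varphi(v')|d\sigma\Big\|_{L^2(du)}\leq C\|\varphi\|_{L^2},\qquad\iint B_j\big(|\varphi(v')|+|\varphi(u')|\big)d\sigma du\leq C2^{3j/2}\|\varphi\|_{L^2}.
\end{equation}
By symmetry, the first bound also holds in $L^2(dv)$ for fixed $u$.

\begin{lemma}\label{Lbasic}
Let $\|G\|_{(2)}<\infty$, let $H$ be bounded, and let $\psi$ be bounded and Lipschitz. There are kernels $S_J\geq0$, supported in $|z|\leq2^{-J}$ and of integral $c_b$, such that
\begin{equation}\label{cancel}
Q_{<J}(G,H)=L_G^{<J}H+(S_J*G)H,\qquad Q(G,\psi)=L_G\psi+c_bG\psi.
\end{equation}
Moreover,
\begin{equation}\label{Lmod}
|L_G\psi(v)|\leq b_0\int\frac{|G(w)|}{|w-v|^3}\sup_{|h|\leq|w-v|}|\psi(v+h)-\psi(v)|\,dw.
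\end{equation}
If $G\geq0$, $k>0$, and $L$ is $L_G$ or $L_G^{<J}$, then
\begin{align}
L\psi(v)&\leq C\|G\|_{L^\infty}\int(\psi(v+h)-\psi(v))_+|h|^{-3}dh,\label{Lplus}\\
L\jb v^{-k}&\leq C_k\|G\|_{((k-2)_+)}\jb v^{-k}.\label{Lweight}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{change}, the first identity holds with
\[
S_J(z)=|z|^{-3}\int_{\S^2}b\,\big[\chi(2^J|z|)-\chi\big(2^J|z|/\cos(\theta/2)\big)\big]d\sigma,
\]
whose integral is $c_b$ by Frullani's formula. The second follows as $J\to\infty$. Estimate \eqref{Lmod} comes from \eqref{change}, because $|v'-v|\leq|u'-v|$ for $\theta\leq\pi/2$.

Carleman's representation (see \cite{Silvestre}) gives $L_G\psi=\int K(v,h)[\psi(v+h)-\psi(v)]dh$, where $v'=v+h$, $u'=v+w$ and
\[
K(v,h)=\frac4{|h|}\int_{w\perp h,\ |w|\geq|h|}\frac{b\,G(v+w)}{(|w|^2+|h|^2)^2}\,dw\leq\frac C{|h|^3}\sup_{w\perp h}G(v+w).
\]
The kernel of $L_G^{<J}$ lies between $0$ and $K$. This proves \eqref{Lplus}.

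In \eqref{Lweight} only $|v'|<|v|$ contributes positively. If $|v|\leq1$ or $|v'|\geq|v|/2$, then $\jb{v'}^{-k}-\jb v^{-k}\leq C|h|\jb v^{-k-1}$ and $|h|\leq2|v|$, which yields $C\|G\|_{L^\infty}\jb v^{-k}$. Otherwise $|h|\geq|v|/2$, and $|u'|\geq|v|/2$ by conservation of energy. Then $K\leq C\|G\|_{((k-2)_+)}|v|^{-3-(k-2)_+}$, and we conclude with $\int_{|v'|<|v|}\jb{v'}^{-k}dv'\leq C|v|^{3-\min\{k,2\}}$.
\end{proof}

The next lemma measures the loss of derivatives caused by $Q$. For $0\leq t\leq1$ we use the weights
\[
\omega_1=\jb{x-tv}^{-2}\jb v,\qquad\omega_2=\jb{x-tv}^{-2}\jb v^{-2}.
\]
They satisfy $D\omega=0$ and $|\na_v\log\omega|\leq C$.

\begin{lemma}\label{Lneg}
Let $\omega\in\{1,\omega_1,\omega_2\}$, $J\geq0$ and $0\leq s'<s\leq1$. Then
\begin{equation}\label{neg}
\|\omega Q_{\geq J}(G,g)\|_{H^{-s}_v}+\|\omega Q_{\geq J}(g,G)\|_{H^{-s}_v}\leq\frac{C2^{-J(s-s')}}{s-s'}\|G\|_{L^\infty}\|\omega g\|_{H^{-s'}_v}.
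\end{equation}
For $\omega=\omega_1$ and $\be>4$, the bound with $J=0$ also holds for the full operator $Q$, with $\|G\|_{(\be)}$ in place of $\|G\|_{L^\infty}$.
\end{lemma}
\begin{proof}
Write $B_j=\Phi_j(z)b$ and $m(v,u)=\int b\,[\varphi(v')-\varphi(v)]d\sigma$. The adjoints of $Q_j(G,\cdot)$ and $Q_j(\cdot,G)$ are
\[
P_j\varphi(v)=\int\Phi_jG(u)\,m\,du,\qquad\tilde P_j\varphi(u)=\int\Phi_jG(v)\,m\,dv.
\]
Near any $z_0\neq0$, substitute $\sigma=O(z)\sigma_0$, where $O(z)$ is a rotation taking $z_0/|z_0|$ to $z/|z|$ with $|\na O|\leq C/|z|$. This freezes $\theta$, so no regularity of $b$ is needed to obtain
\begin{equation}\label{gradm}
|\na_{v,u}m|\leq C\int b\,\big(|\na\varphi(v')|+|\na\varphi(v)|\big)d\sigma.
\end{equation}
Let $X^i$ be the space with norm $\|\varphi/\omega\|_{H^i}$, $i=0,1$.

Suppose $j\geq0$. Take $(z,\sigma)$ as variables of integration. Then $u,v,v'$ are translates of each other by at most $2^{-j}$, and the values of $\omega$ at these points are comparable. By Minkowski's inequality, both adjoints have norm at most $C\|G\|_{L^\infty}$ on $X^0$, and at most $C2^{-j}\|G\|_{L^\infty}$ from $X^1$ to $X^0$. They also have norm at most $C\|G\|_{L^\infty}$ on $X^1$: a derivative on $m$ is handled by \eqref{gradm}, and a derivative on $\Phi_j$ costs $2^j$, which the factor $2^{-j}$ absorbs. Duality and interpolation bound the $j$-th term of \eqref{neg} by $C2^{-j(s-s')}\|G\|_{L^\infty}\|\omega g\|_{H^{-s'}}$. Summation over $j\geq J$ proves \eqref{neg}.

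Suppose $j<0$ and $\omega=\omega_1$. Then $|\Phi_j|+|\na\Phi_j|\leq C2^{3j}$, and on the support of $\Phi_j$
\[
\frac{\omega(v')}{\omega(v)}\leq C2^{-2j}\jb u,\qquad\frac{\omega(v')}{\omega(u)}\leq C2^{-2j}\jb v,\qquad\frac{\omega(v)}{\omega(u)}\leq C2^{-j}\jb v^2.
\]
We estimate the norms on $X^0$ and on $X^1$. By \eqref{sphere} and Minkowski's inequality in the variable of $G$, the terms evaluated at $v'$ contribute at most $C2^j\|\jb\cdot G\|_{L^1}$. The terms of $P_j$ evaluated at $v$ contribute at most $C2^{3j}\|G\|_{L^1}$. Those of $\tilde P_j$ are bounded by convolutions, and contribute at most $C2^{-j}2^{3j/2}\|\jb\cdot^2G\|_{L^2}$ by Young's inequality. The sum over $j<0$ is at most $C\|G\|_{(\be)}$, and interpolation finishes the proof.
\end{proof}

For $0<T\leq1$ put $\|g\|_{s,\la}=\|e^{-\la t}g\|_{L^2((0,T)\times\R^3_x;H^{-s}_v)}$. Part (ii) below is a version of the averaging lemma of \cite{DL2}.

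\begin{lemma}\label{Ltrans}
\textup{(i)} For $g\in L^2$, $0\leq s\leq1/4$ and $\la>0$,
\begin{equation}\label{duh}
\|g\|_{s,\la}\leq\|g(0)\|_{L^2}+C\la^{-1}\|Dg\|_{s,\la}.
\end{equation}
\textup{(ii)} For functions on $\R\times\R^3\times\R^3$,
\begin{equation}\label{aver}
\|g\|_{L^2_tH^{1/4}_xH^{-1}_v}\leq C\|g\|_{L^2}+C\|Dg\|_{L^2_{t,x}H^{-1}_v}.
\end{equation}
\end{lemma}
\begin{proof}
Take the Fourier transform in $(x,v)$. For fixed $k\neq0$ and $\xi$, let $y(t)=\hat g(t,k,\xi-tk)$, so that $y'$ is the corresponding value of $\widehat{Dg}$. Write
\[
p(t)=\jb{\xi-tk}=\big(p_0^2+|k|^2(t-t_0)^2\big)^{1/2},\qquad p_0\geq1.
\]
It is enough to prove the estimates for each $(k,\xi)$.

(i) The free evolution of $g(0)$ accounts for the first term, so let $y(0)=0$. Since $p(t')/p(t)\leq1+|t-t'|/|t-t_0|$, we have
\[
\Big(\frac{p(t')}{p(t)}\Big)^s\leq(1+\la|t-t'|)(1+q(t)),\qquad q(t)=|\la(t-t_0)|^{-1/4}\one_{\la|t-t_0|<1}.
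\]
Hence $e^{-\la t}p^{-s}|y|\leq(1+q)\,E*(e^{-\la t}p^{-s}|y'|)$, where $E(t)=(1+\la t)e^{-\la t}\one_{t>0}$. Now \eqref{duh} follows from $\|E\|_{L^1}+\|q\|_{L^2}\|E\|_{L^2}\leq C/\la$.

(ii) We must bound $|k|^{1/2}\int p^{-2}|y|^2dt$ for $|k|\geq1$. The set $\{p\geq|k|^{1/2}\}$ contributes at most $\|y\|_{L^2}^2$. If its complement is not empty, it lies in $I=\{|t-t_0|\leq|k|^{-1/2}\}$, and $p\leq2|k|^{1/2}$ on $I$. Thus
\[
\sup_I|y|^2\leq C|I|^{-1}\|y\|_{L^2}^2+C|I|\|y'\|_{L^2(I)}^2\leq C|k|^{1/2}\big(\|y\|_{L^2}^2+\|y'/p\|_{L^2}^2\big).
\]
We conclude with $\int p^{-2}dt\leq\pi/|k|$.
\end{proof}

\begin{lemma}\label{Lcomp}
Let $0\leq F^n\leq C\jb v^{-2}$ on $[0,T]\times\R^6$. Suppose that $\varphi DF^n$ is bounded in $L^2_{t,x}H^{-1}_v$ for each $\varphi\in C_c^\infty(\R^6)$. Then, along a subsequence, $F^n(t)\to F(t)$ weak-$*$ for every $t$, and $Q(F^n,F^n)\to Q(F,F)$ in distributions.
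\end{lemma}
\begin{proof}
The first assertion follows from Ascoli's theorem. By \eqref{aver} and the Aubin-Lions lemma, $\int F^n\phi(v)dv$ is precompact in $L^2_{\rm loc}$ for each $\phi\in C_c^\infty$. After a diagonal extraction, $F^n(t,x,\cdot)\to F(t,x,\cdot)$ weak-$*$ for almost every $(t,x)$. The products $F^n(u)F^n(v)$ then converge weak-$*$ as well, and we pass to the limit in \eqref{weak}.
\end{proof}

By \eqref{bounded} and \eqref{neg}, the hypothesis on $DF^n$ holds if $DF^n=Q(F^n,F^n)$ or $DF^n=Q_{<n}(F^n,F^n)$.

\section{Local-in-time Existence}
We begin with uniqueness.

\begin{lemma}\label{Luniq}
Two solutions on $[0,T]$ with the same initial datum coincide.
\end{lemma}
\begin{proof}
We may assume $T\leq1$. The function $g=\omega_1(F_1-F_2)$ belongs to $L^2$, and
\[
Dg=\omega_1\big[Q(F_1,F_1-F_2)+Q(F_1-F_2,F_2)\big].
\]
Lemma \ref{Lneg} and \eqref{duh} give a constant $C_*$, depending only on $b$, $\be$ and the weighted bounds of $F_1,F_2$, such that
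\[
\|g\|_{s,\la}\leq\frac{C_*}{\la(s-s')}\|g\|_{s',\la},\qquad0\leq s'<s\leq\tfrac14.
\]
Choose $\la=8C_*n$ and go from $s=0$ to $s=1/4$ in $n$ equal steps. This gives $\|g\|_{1/4,\la}\leq2^{-n}\|g\|_{L^2}$. Therefore
\[
\|g\|_{L^2((0,T_0)\times\R^3;H_v^{-1/4})}\leq e^{8C_*nT_0}2^{-n}\|g\|_{L^2}.
\]
For $T_0=\min\{T,1/(16C_*)\}$ the right side tends to zero as $n\to\infty$. Finitely many repetitions cover $[0,T]$.
\end{proof}

The same argument provides a linear theory with rough coefficients.

\begin{lemma}\label{Llin}
Let $F\geq0$ with $\sup_{t\leq T}\|F(t)\|_{(2)}<\infty$. Let $\CA$ be $Q(F,\cdot)$, or $Q_{\geq J}(F,\cdot)$ with $J\geq0$.

\textup{(i)} For bounded $\Lambda,S,g_0$, the problem $Dg=\CA g-\Lambda g+S$, $g(0)=g_0$, has a unique bounded weak solution. It is nonnegative if $g_0,S\geq0$. If $\CA=Q_{\geq J}(F,\cdot)$ and $\Lambda\geq0$, then
\begin{equation}\label{Lp}
\|g(t)\|_{L^p}\leq e^{c_b\|F\|_{L^\infty}t}\Big(\|g_0\|_{L^p}+\int_0^t\|S\|_{L^p}\Big),\qquad1\leq p\leq\infty.
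\end{equation}

\textup{(ii)} Suppose that $g$ and $S=Dg-\CA g$ are bounded, $g(0)\leq0$, and $S\leq Cg$ almost everywhere on $\{g>0\}$ for some $C\geq0$. Then $g\leq0$.
\end{lemma}
\begin{proof}
(i) First let $\CA=Q_{\geq J}(F,\cdot)$ and $\Lambda=0$. Uniqueness follows as in Lemma \ref{Luniq}, with the weight $\omega_2$. For existence, replace $\CA$ by $\CA_n=\sum_{J\leq j<n}Q_j(F,\cdot)$. This is a bounded positive operator minus a bounded multiplier, so its evolution preserves positivity. Moreover, $\int\CA_ng\,dv=0$, and $\CA_n1=(S_n-S_J)*F\leq c_b\|F\|_{L^\infty}$. Hence \eqref{Lp} holds uniformly in $n$ for $p=1,\infty$, and by interpolation for all $p$. A weak-$*$ limit is the required solution.

In general, $\CA-\Lambda=Q_{\geq J}(F,\cdot)+P-C'$, with a constant $C'$ and a positive operator $P$ bounded on $L^\infty$. After multiplying $g$ by $e^{C't}$, Picard iteration in $P$ gives existence, uniqueness and positivity. Positivity extends \eqref{Lp} to $\Lambda\geq0$.

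(ii) For $\de>0$ let $\tilde g=g-\de\exp((C+c_b\|F\|_{L^\infty})t)$. On $\{g>0\}$ we have $D\tilde g-\CA\tilde g\leq C\tilde g$. On $\{g\leq0\}$ we have $\tilde g\leq-\de$, so $D\tilde g-\CA\tilde g\leq-\de^{-1}\|S\|_{L^\infty}\tilde g$. Thus $D\tilde g\leq\CA\tilde g-\Lambda\tilde g$ for a bounded $\Lambda$, and (i) gives $\tilde g\leq0$. Let $\de\to0$.
\end{proof}

We call $\psi$ a \emph{barrier} if $\psi$, $\na_v\psi$ and $D\psi$ are bounded. Then $\CA\psi$ is bounded by Lemma \ref{Lbasic}, so (ii) applies to the difference between a solution and a barrier. We refer to this as comparison.

\begin{proof}[Proof of Theorem \ref{local}]
By \eqref{change} and \eqref{Lweight}, $Q_{<n}$ is a bounded bilinear map for the norm $\|\cdot\|_{(\be)}$. The usual iteration along characteristics gives a nonnegative solution of
\begin{equation}\label{trunc}
DF^n=Q_{<n}(F^n,F^n),\qquad F^n(0)=F_0,
\end{equation}
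which persists while this norm is bounded. By \eqref{cancel}, \eqref{Lweight} and positivity of the linear evolution of $Q_{<n}(F^n,\cdot)$, for $0<k\leq\be$,
\[
\|F^n(t)\|_{L^\infty}\leq\|F_0\|_{L^\infty}e^{c_b\int_0^t\|F^n\|_{L^\infty}},\qquad\|F^n(t)\|_{(k)}\leq\|F_0\|_{(k)}e^{C_k\int_0^t\|F^n\|_{((k-2)_+)}}.
\]
The first inequality implies \eqref{LE} for $F^n$. Raising $k$ by at most two at a time, the second bounds $\|F^n\|_{(\be)}$ on $[0,T]$ for each $T<T_1$, uniformly in $n$. It also gives
\begin{equation}\label{short}
\|F^n(t)\|_{(\be)}\leq\frac{\|F_0\|_{(\be)}}{1-C_\be\|F_0\|_{(\be)}t}
\end{equation}
while the denominator is positive. By \eqref{neg}, $Q_{\geq n}(F^n,F^n)\to0$ in distributions. Lemma \ref{Lcomp} therefore yields a solution on $[0,T_1)$ with the same bounds. It is unique by Lemma \ref{Luniq}, and so has a maximal extension. Restarting at time $t$ shows that $T^*-t\geq1/(c_b\|F(t)\|_{L^\infty})$.
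\end{proof}

\section{Global-in-time Existence}
In this section $\be>8$.

\subsection{Entropy inequality}
\begin{lemma}\label{Lent}
For $t<T^*$ one has $\|\sqrt{F(t)}-\sqrt\mu\|_{L^2}^2\leq\CE(F(t))\leq\CE(F_0)$.
\end{lemma}
\begin{proof}
The first inequality holds for the integrands. For the second, let $h$ be the integrand of $\CE(F^n)$, with $F^n$ as in \eqref{trunc}. Then $0\leq h\leq C\jb v^{2-\be}$. The H-theorem gives
\[
\partial_t\int h\,dv+\na_x\cdot\int vh\,dv\leq0.
\]
(To justify it near vacuum, add a small multiple of $\jb v^{-\be}$ to $F_0$ and use continuous dependence for \eqref{trunc}.) On the torus we integrate in $x$. On $\R^3$, the quantity $E_\de=\iint he^{-\de\jb x}$ satisfies $E_\de'\leq\de RE_\de+C\de^{-2}R^{6-\be}$, as is seen by splitting the flux at $|v|=R$. Take $R=\eta/\de$, and let first $\de$ and then $\eta$ tend to zero. In both cases $\CE(F^n(t))\leq\CE(F_0)$. Lower semicontinuity proves the claim for $t<T_1$, and restarting proves it for $t<T^*$.
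\end{proof}

\subsection{From integral to pointwise smallness}
\begin{lemma}\label{LDG}
Let $M,R\geq1$ and $\tau,\eta\in(0,1]$, and let $U_0=\{|t|<\tau,\ |x|<2,\ |v|<2R\}$. There is $\eps_1>0$ such that every solution on $[-\tau,\tau]$ with $\sup_t\|F(t)\|_{(\be)}\leq M$ and $\int_{U_0}|F-\mu|\leq\eps_1$ satisfies $|F-\mu|\leq\eta$ on $\frac12U_0$.
\end{lemma}
\begin{proof}
Constants may depend on $M,R,\tau,\eta$. Decreasing $\eta$, we assume $\mu\geq2\eta$ on $U_0$. For $k\geq0$ and a large integer $J_*$, define
\[
r_k=\frac12+\frac1{k+2},\qquad U_k=r_kU_0,\qquad\la_k=\frac{\eta k}{k+1},\qquad J_k=J_*(k+1)^4,
\]
\[
f_k=(|F-\mu|-\la_k)_+\one_{U_k},\qquad E_k=\Big\{(t,x):\int f_k\,dv>2^{-5J_k}\Big\}.
\]
We shall bound $|E_{k+1}|$ by a superlinear power of $|E_k|$. Fix $k$ and write $J=J_k$.

Choose a smooth $\psi$ with values in $[\la_{k+1},M+1]$, equal to $\la_{k+1}$ on $U_{k+1}$ and to $M+1$ outside $U'=\frac12(r_k+r_{k+1})U_0$, with first derivatives bounded by $C(k+1)^2$. For either sign, $g=\pm(F-\mu)-\psi$ is negative outside $U'$, and
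\[
Dg=Q_{\geq J}(F,g)+S,\qquad S=Q_{\geq J}(F,\psi\pm\mu)-D\psi\pm Q_{<J}(F,F).
\]
There is $0\leq j_0\leq C(k+1)$ such that a velocity shift of size $2^{-j_0}$ maps $U'$ into $U_k$. By \eqref{bounded} and \eqref{cancel},
\begin{equation}\label{Sbound}
S\leq C(k+1)^2\pm\sum_{j_0\leq j<J}L_F^jF.
\end{equation}
Consider a point where $g>0$, and $j_0\leq j<J$. On the support of $B_j$,
\[
\pm(F(v')-F(v))\leq-(\la_{k+1}-\la_k)+f_k(v')+2^{-j},\qquad\eta-f_k(u')\leq F(u')\leq M.
\]
Together with \eqref{sphere}, this gives
\[
\pm L_F^jF\leq-\kappa\eta(\la_{k+1}-\la_k)+C2^{-j}+C2^{3j/2}\|f_k(t,x)\|_{L^2_v}.
\]
If $(t,x)\notin E_k$, the last term is at most $C2^{-j}$. In this case \eqref{Sbound} yields
\[
S\leq C(k+1)^2-c(J-j_0)(k+1)^{-2}\leq0,
\]
once $J_*$ is large, independently of $k$. If $(t,x)\in E_k$, we use only $S\leq CJ$. Let $w\geq0$ solve
\[
Dw=Q_{\geq J}(F,w)+CJ\one_{E_k}(t,x)\one_{|v|<2R},\qquad w(-\tau)=0.
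\]
Lemma \ref{Llin}(ii) gives $g\leq w$ for both signs. Hence $f_{k+1}\leq w$.

By \eqref{Lp} and \eqref{neg},
\[
\|w\|_{L^\infty_tL^2_{x,v}}+\|Dw\|_{L^2_{t,x}H^{-1}_v}\leq CJ|E_k|^{1/2}.
\]
Fix a nonnegative $\phi\in C_c^\infty((-\tau,\tau)\times\R^3_v)$ equal to one for $|t|\leq r_1\tau$, $|v|\leq2R$, and let $\bar w=\int w\phi\,dv$. By \eqref{aver}, the same bound holds for $\bar w$ in $L^\infty_tL^2_x\cap L^2_tH^{1/4}_x$. This space embeds in $L^{7/3}_{t,x}$, because $H^{1/4}(\R^3)\subset L^{12/5}$. Chebyshev's inequality gives
\[
|E_{k+1}|\leq\big(C2^{5J_{k+1}}J_k|E_k|^{1/2}\big)^{7/3}\leq2^{C(k+1)^4}|E_k|^{7/6}.
\]
Now $|E_0|\leq2^{5J_*}\eps_1$ and $\sum_k(k+1)^4(6/7)^k<\infty$. For small $\eps_1$ it follows that $(6/7)^k\log|E_k|\leq-1$ for all $k$. Therefore $\int f_k\leq C(2^{-5J_k}+|E_k|)\to0$, which is the claim.
\end{proof}

\subsection{Large velocities}
\begin{lemma}\label{Ltail}
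There is $\de=\de(b,\be)\in(0,1/4)$ such that for every $M\geq1$ there is $R\geq1$ with the following property. Let $\psi=2M\jb v^{-\be}$, $0\leq F\leq(1+\de)\psi$, and $F\geq\mu/2$ for $|v|\leq1$. Then
\[
Q_{\geq0}(F,\psi)+Q_{<0}(F,F)\leq0\qquad\text{on }\{|v|\geq R,\ F>\psi\}.
\]
\end{lemma}
\begin{proof}
The first term involves only velocities within distance one of $v$, so it is at most $C\psi^2$. Let $\rho=\int_{|u|\leq\de|v|}F\,du$. Then $\rho\geq c>0$ if $R\geq1/\de$. The loss part of the second term is at least $(1+\de)^{-3}b_0\rho|v|^{-3}\psi$.

We split the gain part into three regions. If $|u'|\leq\de|v|$, then $|v'|\geq|z|-|u'|\geq(1-2\de)|v|/\cos(\theta/2)$. Thus $F(v')\leq(1+C\de)\cos^\be(\theta/2)\psi(v)$. By \eqref{change}, this region contributes at most
\[
(1+C\de)\rho|v|^{-3}\psi\int b\cos^\be(\theta/2)\,d\sigma.
\]
The region $|v'|\leq\de|v|$ gives the same bound with $\sin$ in place of $\cos$. By \eqref{change}, the remaining region contributes at most
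\[
C_\de\psi(v)\int_{|w|\geq\de|v|,\ |w-v|\geq1/4}\frac{\psi(w)}{|w-v|^3}\,dw\leq C_\de\psi^2\log|v|.
\]
Since $\be>2$, we have $\int b\,[\cos^\be(\theta/2)+\sin^\be(\theta/2)]d\sigma<b_0$. For small $\de$ the whole expression is therefore at most $\psi(-c|v|^{-3}+C_\de M|v|^{-\be}\log|v|)$. This is negative for large $R$.
\end{proof}

\subsection{Global existence}
We now prove Theorem \ref{global}. Take $\de,R,\psi$ from Lemma \ref{Ltail}, and enlarge $R$ so that $2M\jb R^{-\be}\leq\eta_0$. Choose a positive $\eta\leq\jb R^{-\be}$ such that $\eta\leq\mu/2$ for $|v|\leq1$. By Theorem \ref{local} and \eqref{short}, there is $0<\tau\leq\min\{1,\eta_0\}$ with this property: if $\|F(s)\|_{(\be)}\leq2M$, then $T^*>s+2\tau$ and $\|F(t)\|_{(\be)}\leq(1+\de)\|F(s)\|_{(\be)}$ on $[s,s+2\tau]$.

We show by induction that $F$ exists and satisfies $F\leq\psi$ on $[0,n\tau]$. This holds for $n=1$. If it holds for some $n\geq1$, then $F\leq(1+\de)\psi$ on $[0,(n+2)\tau]$. By Lemma \ref{Lent}, $\|F(t)-\mu\|_{L^2}^2\leq CM\eps$ on this interval. Choose $\eps$ so small, independently of $n$, that Lemma \ref{LDG} applies with $4M$ around every $(t,x)$ with $n\tau\leq t\leq(n+1)\tau$. We obtain
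\begin{equation}\label{close}
|F-\mu|\leq\eta\qquad\text{for }|v|\leq R,\quad n\tau\leq t\leq(n+1)\tau.
\end{equation}
At these times, $F\geq\mu/2$ for $|v|\leq1$ and $F\leq\psi$ for $|v|\leq R$. The function $g=F-\psi$ satisfies
\[
Dg-Q_{\geq0}(F,g)=Q_{\geq0}(F,\psi)+Q_{<0}(F,F).
\]
By Lemma \ref{Ltail}, the right side is nonpositive on $\{g>0\}$. Comparison gives $F\leq\psi$ up to time $(n+1)\tau$, and the induction is complete.

Finally, let $t\geq\tau$. Then $|F-\mu|\leq\eta_0$ follows from \eqref{close} for $|v|\leq R$, and from $0\leq F,\mu\leq\psi\leq\eta_0$ for $|v|\geq R$. \qed

\section{Smoothing Effect}
Write $y=(x,v)$, $\tau_hf=f(t,y+h)$ and $\de_h=\tau_h-1$. Constants in this section may depend on the solution and on the compact sets involved. We first show that the collisions at relative speeds above $2^{-J}$ have regular coefficients below that scale.

\begin{lemma}\label{Lcoef}
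Let $F$ be a solution and $V\subset(0,T)\times\R^6$ a compact set. For $J\geq1$ and $|h|\leq2^{-J}$,
\[
\|\de_hQ^+_{<J}(F,F)\|_{L^1(V)}+\|\de_h\nu_{<J}[F]\|_{L^1(V)}\leq CJ(2^J|h|)^{1/32}.
\]
\end{lemma}
\begin{proof}
We recall the argument of \cite{BD} for the bound
\begin{equation}\label{gain}
\|\na_vQ_0^+(G,G)\|_{L^2_v}\leq C\|G\|_{L^2_v}^2.
\end{equation}
With $\Phi_0$ as in the proof of Lemma \ref{Lneg}, let $\Gamma(w,z)=\Phi_0(z)G(w+z/2)G(w-z/2)$. Bobylev's identity gives $\widehat{Q_0^+}(\xi)=\int b\,\hat\Gamma(\xi,|\xi|\sigma/2)d\sigma$, where $\theta$ is now the angle between $\xi$ and $\sigma$. The trace inequality on spheres gives $|\xi||\widehat{Q_0^+}(\xi)|\leq C\|\hat\Gamma(\xi,\cdot)\|_{H^1}$, and \eqref{gain} follows from Plancherel's theorem.

For an integer $j$ let $\tilde F=F(t,x_0+tv_0+2^{-j}x,v_0+2^{-j}v)$. This substitution turns $Q_j$ into $Q_0$. By \eqref{bounded}, $D\tilde F=Q_{\geq0}(\tilde F,\tilde F)+O(1+j_+)$ in $L^\infty$. Let $I\Subset(0,T)$ contain the times of $V$. Multiply $\tilde F$ by a fixed cutoff equal to one on $I\times\{|y|\leq3\}$, and call the product $G$. From \eqref{neg} and \eqref{aver},
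\[
\|\de_hG\|_{L^2_{t,x}H^{-1}_v}\leq C(1+j_+)|h|^{1/4},\qquad|h|\leq1.
\]
For the single scale $Q_0$, the proof of Lemma \ref{Lneg} bounds the gain term separately on $H_v^{-1}$. Hence $\de_hQ_0^+(G,G)$ obeys the same estimate. We interpolate it with \eqref{gain}, and note that $\nu_0$ is a convolution with a test function. The result is
\[
\int_I\int_{|y|\leq1}|\de_hQ_0^+(\tilde F,\tilde F)|+|\de_h\nu_0[\tilde F]|\leq C(1+j_+)|h|^{1/8}.
\]
Let $e_j=\|\de_hQ_j^+(F,F)\|_{L^1(V)}+\|\de_h\nu_j[F]\|_{L^1(V)}$. For $0\leq j<J$, undo the scaling and integrate over $(x_0,v_0)$ in a bounded set. This gives $e_j\leq C(1+j)(2^j|h|)^{1/8}$. For $j<0$, a bounded number of the rescaled sets cover $V$, so $e_j\leq C2^{-6j}|h|^{1/8}$. Also $e_j\leq C2^{3j}$ by \eqref{change}. These two bounds give $e_j\leq C2^{3j/4}|h|^{1/32}$. Now sum over $j<J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
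Fix $\zeta\in C_c^\infty(U)$ with $0\leq\zeta\leq1$ and $\zeta=1$ on $U'$. We choose a small $\eps>0$ below, and then a much smaller $s>0$. The integer $n$ will be large. Constants denoted by $C$ do not depend on $\eps,s,n$. Put
\[
W_n=2^{ns\zeta}-1,\qquad[f]_n=\int|f|W_n\,dtdy.
\]
For $|h|\leq2^{-n/2}$,
\begin{equation}\label{shift}
[\tau_hf]_n\leq\tfrac{11}{10}[f]_n+C\|f\|_{L^\infty},\qquad[f]_n\leq\tfrac{11}{10}[f]_{n-1}+C\|f\|_{L^\infty}.
\end{equation}
Let $\phi_n$ be a standard mollifier in $y$, supported in $|y|\leq2^{-n}$. Define
\[
F_n=\phi_n*F,\quad g_n=F-F_n,\quad Y_n=[g_n]_n,\quad Z_n=2^{-n}[\na_yF_n]_n,\quad X_n=1+Y_n+Z_n.
\]
From \eqref{shift} and $\na F_n=\na\phi_n*g_{n-1}+\phi_n*\na F_{n-1}$ we obtain
\begin{equation}\label{Zn}
Z_n\leq\tfrac34Z_{n-1}+CY_{n-1}+C,\qquad[\de_hF]_n\leq CX_n\quad\text{for }|h|\leq2^{-n}.
\end{equation}

Set $J_\pm=\lfloor(1\pm\eps)n\rfloor$, $\nu=\nu_{<J_-}[F]$ and $P=Q^+_{<J_-}(F,F)$. Then
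\begin{equation}\label{gn}
Dg_n=Q_{\geq J_+}(F,g_n)-\nu g_n+R,\qquad R=R_1+R_2+R_3+R_4,
\end{equation}
where
\begin{align*}
R_1&=Q_{\geq J_+}(F,F_n)-\phi_n*Q_{\geq J_+}(F,F),&
R_2&=\sum_{J_-\leq j<J_+}\big(Q_j(F,F)-\phi_n*Q_j(F,F)\big),\\
R_3&=P-\phi_n*P+\phi_n*(\nu F)-\nu F_n,&
R_4&=-\int h_v\cdot\na_x\phi_n(h)\,\de_{-h}F\,dh.
\end{align*}
By \eqref{cancel} and \eqref{weak}, $R_1=(c_bF-S_{J_+}*F)F_n+O(2^{-\eps n})$ in $L^\infty$. The main term here and $R_4$ are bounded by averages of $C|\de_hF|$ over $|h|\leq2^{-n}$. By bilinearity, each summand of $R_2$ is bounded by an average of translates of $C|\de_hF|$, the translations being at most $2^{-J_-}$. Lemma \ref{Lcoef} bounds $R_3$ in $L^1(\operatorname{supp}\zeta)$ by $Cn2^{-\eps n/32}$. Thus, for $s\leq\eps/64$ and large $n$,
\[
\|R\|_{L^\infty}\leq Cn,\qquad[R]_n\leq C(1+\eps n)X_n.
\]

Let $w$ solve \eqref{gn} with source $|R|$ and datum $|g_n(0)|$. By Lemma \ref{Llin}, $|g_n|\leq w\leq Cn$. On $\operatorname{supp}\zeta$, the lower bound on $F$ gives $\nu\geq\kappa a(J_--C)\geq\kappa an/2$. We test the equation of $w$ with $W_n$. The collision term is at most $Cn2^{-J_+}\|\na W_n\|_{L^1}\leq C$, by \eqref{weak}. If $s|D\zeta|\leq\kappa a/4$, then $|DW_n|\leq\frac14\kappa an(W_n+1)$. Therefore
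\[
\tfrac14\kappa an\,Y_n\leq Cn^2+C(1+\eps n)X_n.
\]
For small $\eps$ and large $n$ this gives $Y_n\leq Cn+C\eps Z_n$. Then \eqref{Zn} gives $Z_n\leq\frac78Z_{n-1}+Cn$. Consequently $X_n=O(n)$, and $\int_{U'}|\de_hF|=O(n2^{-ns})$ for $|h|\leq2^{-n}$. This proves the first assertion, with exponent $s/2$.

For the second, suppose that $F_0\geq a$ in the unit ball around $(x_0,v_0)$. Consider the barrier
\[
\psi=a\big[(1-|x-x_0-tv|-|v-v_0|)_+-C_1t\big].
\]
By \eqref{cancel} and \eqref{Lmod}, $D\psi\leq Q(F,\psi)$ on $\{\psi>0\}$ for some $C_1\geq1$ independent of $a,x_0,v_0$. Hence $F\geq\psi$. It follows that $F$ is locally bounded below up to time $1/(2C_1)$, and by repetition up to time $T$.
\end{proof}

\section{Finite Time Blow-up}
Fix $0<T<1/c_b$ and put $A=(1-c_bT)^{-1}$. By Theorem \ref{local}, a datum $0\leq F_0\leq1$ with bounded velocities has a solution $F\leq A$ on $[0,T]$. The main task is to show that this bound is nearly attained.

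\subsection{Absorption by fast particles}
Let $f_0=\chi(|x|)\chi(|v|)$. Given $0\leq q\in C_c^\infty((0,T)\times(0,\infty))$, define
\[
\Lambda(t,x)=b_0\int_{\S^2}q(t,|x\times e|)\,de.
\]
For small $\eps>0$ let $V=\exp(1/\eps)$ and
\[
H(t,x,v)=q\Big(t-\frac{x\cdot v}{|v|^2},\frac{|x\times v|}{|v|}\Big)\big[\chi(|v|/V)-\chi(|v|/2)\big].
\]
Then $DH=0$. For $0\leq t\leq T$, on the support of $H$ we have
\begin{equation}\label{suppH}
1\leq|v|\leq V,\qquad|x\times v|\leq C|v|,\qquad|x|\leq C|v|.
\end{equation}
Hence $|H|+|\na_vH|\leq C$, uniformly in $\eps$. The datum $f_0+\eps H(0)$ belongs to $C_c^\infty$ and takes values in $[0,1]$. Let $F^\eps$ be its solution.

\begin{lemma}\label{Labs}
There is a weak solution $f$ on $[0,T]$ of
\begin{equation}\label{absorb}
Df=Q(f,f)-\Lambda f,\qquad f(0)=f_0,
\end{equation}
such that $\|f(T)\|_{L^\infty}\leq\limsup_{\eps\to0}\|F^\eps(T)\|_{L^\infty}$ and
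\begin{equation}\label{class}
0\leq f\leq\min\{A,C_0\jb v^{-2}\},
\end{equation}
where $C_0$ does not depend on $q$.
\end{lemma}
\begin{proof}
Write $F=F^\eps$. By Lemma \ref{Llin}, $F=f^\eps+\eps G$, where $f^\eps,G\geq0$ solve $Dg=Q(F,g)$ with data $f_0$ and $H(0)$. For $k\leq2$, \eqref{Lweight} involves only $\|F\|_{L^\infty}\leq A$. Scale invariance and comparison therefore show that $f^\eps$ satisfies \eqref{class}, and that $G\leq C\jb{v/V}^{-2}$. From now on $C$ may depend on $q$. Put
\[
N[g](v)=\int|g(w)|\frac{\min\{1,|w-v|\}}{|w-v|^3}\,dw,\qquad E=G-H,\qquad d(t)=\eps\|N[E](t)\|_{L^\infty}.
\]
We claim that $d\to0$ uniformly on $[0,T]$.

Since $\eps\log V=1$, we have $N[F]+\eps N[H]\leq C$. Also $f^\eps+N[f^\eps]\leq C\jb v^{-1/2}$. Fix $\de\in(0,1)$, and suppose that $|v|\geq1$ and $|x|\geq\de|v|$. By \eqref{suppH}, the support of $H(t,x,\cdot)$ meets the ball of center $v$ and radius $r$ in a set of measure at most $Cr(|v|+r)^2/|x|^2$. Sum over dyadic $r\in[1,V]$; the other ranges of $r$ contribute $O(1)$ to $N[H]$. We obtain $\eps N[H]\leq C_\de(\eps+|v|^{-2})$ at such points.

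Now $DE=Q(F,E)+Q(F,H)$ and $E(0)=0$. By \eqref{cancel}, \eqref{Lmod} and $F=f^\eps+\eps H+\eps E$,
\begin{equation}\label{source}
|Q(F,H)|\leq C(F+N[F])\leq C\one_\Sigma+C_\de\big(\eps+\jb v^{-1/2}\big)+Cd(t),
\end{equation}
where $\Sigma=\{|v|\geq1,\ |x|\leq\de|v|\}$. Particles cross $\Sigma$ quickly, which we express by the barrier
\[
\psi=\frac{\de\,x\cdot v}{\jb v(|x|^2+\de^2\jb v^2)^{1/2}}.
\]
It satisfies $|\psi|\leq\de$ and $|\na_v\psi|\leq C\de$, so that $|Q(F,\psi)|\leq C\de$. Moreover,
\[
1\geq D\psi\geq\frac{\de^3\jb v|v|^2}{(|x|^2+\de^2\jb v^2)^{3/2}}\geq c\one_\Sigma.
\]
By comparison with $c^{-1}(\psi+\de e^{Ct})$, the solution with source $\one_\Sigma$ and zero datum is at most $C\de$. We treat the other terms of \eqref{source} by \eqref{Lweight} and by barriers depending only on $t$. This gives
\[
|E|\leq C\de+C_\de\big(\eps+\jb v^{-1/2}\big)+C\int_0^td.
\]
In $N[E]$, use this bound for $|w-v|\leq V$, and $|E|\leq C\jb{w/V}^{-2}$ elsewhere. It follows that $d(t)\leq C\de+C_\de\eps+C\int_0^td$. The claim follows from Gr\"onwall's inequality, letting first $\eps$ and then $\de$ tend to zero.

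Finally, $Df^\eps=Q(f^\eps,f^\eps)+\eps Q(G,f^\eps)$. By \eqref{neg} and \eqref{sphere}, $Q_{\geq0}(G,f^\eps)$ is bounded in $H^{-1}_v$ and $Q^+_{<0}(G,f^\eps)$ is bounded in $L^\infty$. For $(x,v)$ in a bounded set,
\[
\eps\nu_{<0}[G]=b_0\eps\int_1^V\int_{\S^2}q\Big(t-\frac{x\cdot e}r,|x\times e|\Big)de\,\frac{dr}r+O(\eps+d)=\Lambda+O(\eps+d).
\]
By Lemma \ref{Lcomp}, a subsequence of $f^\eps$ converges to a solution of \eqref{absorb}. The bound at time $T$ follows from $f^\eps\leq F^\eps$.
\end{proof}

Strong and short pulses of absorption act as sharp cuts.

\begin{lemma}\label{Lcut}
Let $0=t_0<\dots<t_N=T$ and $\ell_0,\dots,\ell_{N-1}>0$. There is a function $f$ satisfying \eqref{class} which solves $Df=Q(f,f)$ on each $(t_n,t_{n+1})$, with
\[
f(t_n+)=\one_{|x|<\ell_n}f(t_n-),\qquad f(t_0-):=f_0.
\]
Moreover, $\|f(T-)\|_{L^\infty}\leq A_*$, where $A_*$ is the supremum of $\|F(T)\|_{L^\infty}$ over the solutions of \eqref{BE} with $F_0\in C_c^\infty$ and $0\leq F_0\leq1$.
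\end{lemma}
\begin{proof}
Apply Lemma \ref{Labs} with $q=\sum_nm^2\phi(m(t-t_n))\phi_{n,m}(r)$. Here $m$ is large, $0\leq\phi\in C_c^\infty(0,1)$ has integral one, and $0\leq\phi_{n,m}\in C_c^\infty(\ell_n,\infty)$ increases to $\one_{r>\ell_n}$ locally uniformly on $(\ell_n,\infty)$. Let $f^m$ be the resulting solutions. Outside the intervals $(t_n,t_n+1/m)$ we have $\Lambda=0$, so Lemma \ref{Lcomp} gives a limit $f$ as $m\to\infty$.

For a test function $\varphi(x,v)$ we have $\frac d{dt}\int f^m\varphi=-\int\Lambda f^m\varphi+O(1)$, uniformly in $m$. During the $n$-th pulse, $\Lambda=0$ for $|x|\leq\ell_n$, while $\Lambda\geq cm^2\phi(m(t-t_n))$ on any compact subset of $\{|x|>\ell_n\}$. If $\varphi$ is supported in $\{|x|<\ell_n\}$, the integral thus changes by $O(1/m)$ during the pulse. If $\varphi\geq0$ is supported in $\{|x|>\ell_n\}$, it is $O(e^{-cm}+1/m)$ at the end of the pulse. This proves the jump relation.
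\end{proof}

\subsection{Growth after a cut}
\begin{lemma}\label{Lgrow}
There is $C_3>0$ such that for each $\eta\in(0,1/4)$ there is $\tau_0>0$ with the following property. Given $0<\tau\leq\tau_0$, $a\in[0,A]$ and $r>0$, there are $\ell\in(0,r]$ and $r'>0$ such that every weak solution of $Df=Q(f,f)$ on $[0,\tau]$ which satisfies \eqref{class} and
\[
a\one_{|x|<\ell,\,|v|<r}\leq f(0)\leq A\one_{|x|<\ell}
\]
obeys $f(\tau)\geq a+(c_ba^2-C_3\eta)\tau$ for $|x|,|v|<r'$.
\end{lemma}
\begin{proof}
Let $y=(x-tv)/\ell$. Then $Dy=0$, and for $t>0$ the operator $L_f$ has the same form in the variable $y$ as in $v$. Take Lipschitz functions $\chi_\pm(y)$ with
\[
\one_{|y|\leq1-\eta}\leq\chi_-\leq\one_{|y|<1}\leq\chi_+\leq\one_{|y|\leq1+\eta}.
\]
By \eqref{cancel}, \eqref{Lplus} and \eqref{Lweight}, $Q(f,\chi_+)\leq C_\eta\jb y^{-2}$ and $Q(f,\jb y^{-2})\leq C\jb y^{-2}$. Comparison gives, for $t\leq1$,
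\begin{equation}\label{upper}
f\leq A\chi_+(y)+C_\eta t\jb y^{-2}.
\end{equation}
Put $\phi_1=\min\{1,|y|/\eta\}$ and $\phi_2=\min\{1,|v|/r\}$. We claim that, for some $C_1=C_1(\eta)$,
\begin{equation}\label{three}
|L_f\phi_1|\leq C_1,\qquad|L_f\chi_-|\leq C\eta+C_1(t+\phi_1),\qquad|L_f\phi_2|\leq m(t):=C_{\eta,r}\min\{1,\ell/t\}.
\end{equation}
The first bound, and the second for $|y|\geq\eta$, follow from \eqref{Lmod} and \eqref{upper} in the variable $y$. If $|y|<\eta$, then $\chi_-$ is constant within distance $1-2\eta$ of $y$, while $\chi_+$ vanishes beyond distance $1+2\eta$. So \eqref{Lmod} gives
\[
|L_f\chi_-|\leq4\pi b_0A\log\frac{1+2\eta}{1-2\eta}+C_\eta t.
\]
For the third bound, \eqref{Lmod} in the variable $v$ gives $|L_f\phi_2|\leq b_0r^{-1}\int f(w)|w-v|^{-2}dw$. The integral is at most $C$ by \eqref{class}, and at most $C_\eta\ell/t$ by \eqref{upper}.

Let $C_2=AC_1+2c_bA^2$ and consider the barrier
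\[
\psi=a(\chi_--\phi_2)-C_2t(\phi_1+\phi_2)+p(t),\qquad p(0)=0.
\]
Then $\psi(0)\leq f(0)$. Since $1-\chi_-\leq\phi_1$,
\[
\psi^2\geq a^2+2a(\psi-a)\geq a^2-2A\big[A(\phi_1+\phi_2)+2C_2t+|p|\big].
\]
Combining this with \eqref{three}, we find for $C_2t\leq1$ that
\[
L_f\psi+c_b\psi^2\geq-C_2(\phi_1+\phi_2)+c_ba^2-C_4\eta-C_\eta t-C_4|p|-(A+1)m,
\]
where $C_4$ does not depend on $\eta$. Choose
\[
p(t)=\big(c_ba^2-(C_4+1)\eta\big)t-(A+1)\int_0^tm.
\]
Given $\tau$, take $\ell$ so small that $(A+1)\int_0^\tau m\leq\eta\tau$. Then $|p|\leq C\tau$. Hence $C_\eta t+C_4|p|\leq\eta$ if $\tau\leq\tau_0(\eta)$, and in this case
\[
D\psi\leq L_f\psi+c_b\psi^2=Q(f,\psi)+c_b\psi\,(\psi-f).
\]
Lemma \ref{Llin}(ii) gives $f\geq\psi$. The function $\psi(\tau)$ is continuous, does not depend on $f$, and is at least $a+(c_ba^2-(C_4+2)\eta)\tau$ at the origin. The lemma follows with $C_3=C_4+3$.
\end{proof}

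\subsection{Construction of the datum}
We first show that $A_*=A$. Take a small $\eta$ and $\tau=T/N\leq\tau_0(\eta)$. Put $t_n=n\tau$, $r_0=1/2$ and
\[
a_0=1,\qquad a_{n+1}=a_n+(c_ba_n^2-C_3\eta)\tau.
\]
By induction, $1\leq a_n\leq(1-c_bt_n)^{-1}\leq A$. Applying Lemma \ref{Lgrow} successively to $(a_n,r_n)$ defines $\ell_n$ and $r_{n+1}$. Let $f$ be given by Lemma \ref{Lcut} for these radii. By induction, $f(t_n-)\geq a_n$ for $|x|,|v|<r_n$. Thus $A_*\geq a_N$. The numbers $a_n$ form the Euler scheme for $a'=c_ba^2-C_3\eta$. Letting $N\to\infty$ and then $\eta\to0$, we get $A_*=A$.

Now choose $T^{(i)}\uparrow1/c_b$ with $(1-c_bT^{(i)})^{-1}>i$. We have found $F_0^i\in C_c^\infty$, with values in $[0,1]$, whose solution satisfies $\|F^i(T^{(i)})\|_{L^\infty}>i$. Equation \eqref{BE} is invariant under $F\mapsto F(t,\la x,\la v)$. Hence, for any given $\de>0$, we may assume that $F_0^i$ is supported in a subset of $\{|x|,|v|\leq1\}$ of measure at most $2^{-i}\de$.

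For each $i$ there is $R_i\geq2$ with the following property: every datum $0\leq F_0\leq\one_{|v|\leq1}$ which equals $F_0^i$ for $|x|\leq R_i$ has a solution with $\|F(T^{(i)})\|_{L^\infty}>i$. Indeed, otherwise take counterexamples with $R_i\to\infty$. By the proof of Theorem \ref{local}, their solutions obey uniform weighted bounds on $[0,T^{(i)}]$. By Lemmas \ref{Lcomp} and \ref{Luniq}, a subsequence converges weak-$*$ to $F^i$ at every time. This contradicts the lower semicontinuity of the $L^\infty$ norm.

Choose points $x_i$ so that the closed balls of center $x_i$ and radius $R_i$ are disjoint, and set
\[
F_0(x,v)=\sum_{i\geq1}F_0^i(x-x_i,v).
\]
This datum is smooth, takes values in $[0,1]$, and is supported in a subset of $\{|v|\leq1\}$ of measure at most $\de$. By Theorem \ref{local}, $T^*\geq1/c_b$. Since $\|F(T^{(i)})\|_{L^\infty}>i$ for all $i$, we have $T^*=1/c_b$. The upper and lower bounds of Theorem \ref{local} now coincide, and give $\|F(t)\|_{L^\infty}=(1-c_bt)^{-1}$. Theorem \ref{blow} is proved. \qed

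\end{document}
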